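# Partial Breaking of N=2 Supergravity to Arbitrary Non-Chiral N=1 Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which N=1 supergravities are low energy limits of N=2 supergravity with partially broken supersymmetry. Take an N=1 model with compact gauge group, matter representation $R$, and arbitrary analytic Kähler potential, superpotential and gauge coupling matrix. If $R$ is self-conjugate, we construct a family of gauged N=2 supergravities that reduces to this model, near the origin of field space, as the second gravitino becomes heavy. If $R$ is not self-conjugate, no N=1 Minkowski vacuum of an N=2 supergravity has this spectrum. Locally and at tree level, non-chirality is therefore the only restriction that the second supersymmetry leaves behind.

## 1 Introduction

In N=1 supergravity the Kähler potential, the superpotential and the gauge couplings are free functions. N=2 supersymmetry is far more rigid. Matter is non-chiral, Yukawa couplings are tied to the gauging, and gauge couplings cannot depend on hypermultiplets. We ask how much of this rigidity survives when one supersymmetry is broken spontaneously at a high scale.

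Partial breaking in flat space was achieved in [2] and extended to compact gauge groups in [3]. In [1, 4] it was realized in a $U(N)$ gauged model with a general holomorphic function. The light fields of that model are an $SU(N)$ vector multiplet and one neutral massless chiral multiplet. Particular couplings of charged matter were obtained in flat limits in [5, 6].

The most general results known to us are those of Louis, Smyth and Triendl. They solved the vacuum conditions for an arbitrary special Kähler manifold [7] and expressed the N=1 effective action in terms of the N=2 data [8]. The resulting Kähler quotient was studied in [9], examples were given in [9, 10], and the case of one hypermultiplet was analyzed in [11]. These works start from the N=2 theory. We solve the inverse problem.

An *N=1 model* $\mathcal T$ consists of a compact connected group $H$ with generators $T_a$, a unitary representation $R$ with coordinates $\phi^\alpha$, and three functions defined near $\phi=0$:

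- an invariant real-analytic Kähler potential $K$ with positive metric;
- an invariant holomorphic superpotential $W$;
- an equivariant holomorphic symmetric matrix $\tau_{ab}$ with $\mathrm{Im}\,\tau>0$.

By a Kähler transformation we remove the constant and purely holomorphic terms of $K$. In Planck units the bosonic matter Lagrangian is [12]

$$
\mathcal L=K_{\alpha\bar\beta}\nabla_\mu\phi^\alpha\nabla^\mu\bar\phi^\beta-\tfrac14\mathrm{Im}\,\tau_{ab}F^a\!\cdot F^b+\tfrac14\mathrm{Re}\,\tau_{ab}F^a\!\cdot\tilde F^b-V_1, \tag{1.1}
$$

$$
V_1=e^K\big(K^{\alpha\bar\beta}D_\alpha W\,\overline{D_\beta W}-3|W|^2\big)+\tfrac12(\mathrm{Im}\,\tau)^{-1\,ab}\mathcal D_a\mathcal D_b, \tag{1.2}
$$

where $D_\alpha W=W_\alpha+K_\alpha W$ and $\mathcal D_a=iK_\alpha(T_a\phi)^\alpha$.

**Theorem.**

*(a) Let $R$ be self-conjugate. There are a neighbourhood of $\phi=0$ and, for every large $g$, a gauged N=2 supergravity $\mathcal T_g$ with positive kinetic terms, such that:*

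1. *All fields other than those of $\mathcal T$, including one gravitino, have masses of order $g$.*
2. *After these fields are eliminated at tree level, the bosonic Lagrangian and the mass term of the remaining gravitino are those of $\mathcal T$, up to $O(1/g)$.*
3. *If $W(0)=dW(0)=0$, then $\mathcal T_g$ has an exact N=1 Minkowski vacuum with $H$ unbroken.*

*(b) If $\mathcal T$ has $W(0)=dW(0)=0$ and describes the light fields at an N=1 Minkowski vacuum of any N=2 supergravity, then $R$ is self-conjugate.*

Part (b) is familiar in substance (see [5]). Part (a) is the new result.

Several ingredients are borrowed. The symplectic frame is that of [1, 2, 4]. Using a complexified Kähler potential to glue a twistor space goes back to Feix [13], and to Borówka and Calderbank in the quaternionic case [14]. Gluing by contact transformations is developed in [15]. Our new step is to extend the gluing along the flow of a prescribed Hamiltonian. This makes the Hamiltonian the moment map of an isometry, so that after gauging it becomes the superpotential.

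### Organization of this paper

Section 2 collects the geometry we need and rewrites the N=2 potential. The model is built in section 3. Its vacuum and potential are analyzed in section 4 and its spectrum in section 5. Section 6 derives the N=1 Lagrangian, and section 7 discusses the result.

### Field contents

Write a self-conjugate $R$ as $R_1\oplus R_2$, with $R_1$ orthogonal and $R_2$ symplectic. The gauge algebra of $\mathcal T_g$ is $\mathbb R^2\oplus\mathfrak h\oplus\mathfrak u(N)$, with $N\ge1$ fixed in section 3.1. The numbers of vector multiplets and hypermultiplets are

$$
n_V=1+\dim H+N^2,\qquad n_H=1+N^2+\dim_{\mathbb C}R+\tfrac12\dim_{\mathbb C}R_2 .
$$

Since $n_H\geq 2$, the no-go theorem of [11] does not apply.

## 2 Quaternionic Kähler manifolds and the gauging

We use the N=2 Lagrangian of [16], reviewed in [1], with scalar manifold $\mathcal{SM}\times\mathcal{HM}$.

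### 2.1 The twistor space

A point of the twistor space $\mathcal Z$ is a point of $\mathcal{HM}$ together with a choice of the third axis of $SU(2)$. It therefore singles out one supersymmetry. We use three standard facts.

**(T1)** Let $\mathcal Z$ be a complex manifold of dimension $2n+1\geq5$ with local contact forms $\theta$. Let $\varrho$ be a free antiholomorphic involution preserving $\ker\theta$. A *real line* is a $\varrho$-invariant rational curve that is transverse to $\ker\theta$ and has normal bundle $\mathcal O(1)^{2n}$. The real lines form a pseudo-quaternionic Kähler manifold whose twistor space is locally $\mathcal Z$ [17, Theorem 1.3]. The metric at a line is determined by the normal bundle, together with $\varrho$, $\theta$ and $d\theta$ along the line. Real lines persist under small deformations of these data and depend analytically on the parameters [18].

**(T2)** On the real line through a given point, choose a coordinate $\lambda$ that vanishes at the point and in which $\varrho$ is $\lambda\mapsto-1/\bar\lambda$. Then

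$$
K_H=-2\log|2\theta(\partial_\lambda)| \tag{2.1}
$$

is the potential of an indefinite Kähler metric on $\mathcal Z$. The lines are orthogonal to $\ker\theta$. The space $\ker\theta$ projects isometrically onto $T\mathcal{HM}$, in the normalization required by supergravity [15, 19].

**(T3)** A $\varrho$-invariant holomorphic vector field $k$ preserving $\theta$ gives a Killing vector of $\mathcal{HM}$. Let $\mu=\theta(k)$ be its Hamiltonian, and let $P^\pm=P^1\pm iP^2$ and $P^3$ be its momentum maps. Up to a phase, $P^-$ is a fixed multiple of $e^{K_H/2}\mu$, and $P^3=\pm i\,kK_H$. Along a real line,

$$
\mu/\theta(\partial_\lambda)\ \propto\ P^-+2\lambda P^3-\lambda^2P^+ , \tag{2.2}
$$

for a suitable phase of $\lambda$ [15, 19].

### 2.2 The scalar potential

Write the holomorphic section as $(X^\Lambda,F_\Lambda)/\sqrt2$ and its Kähler potential as $K_V$. Suppose that the gauged isometries preserve $K_V$ and $\theta$. On $\mathcal B=\mathcal{SM}\times\mathcal Z$ define

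$$
\mathcal K=K_V+K_H,\qquad \mathsf W=X^\Lambda\mu_\Lambda,\qquad Y=d\mathsf W+\mathsf W\,\partial\mathcal K,\qquad \mathcal D_\Lambda=i\,k_\Lambda\mathcal K .
$$

The metric of $\mathcal B$ is positive on $E=T^{1,0}\mathcal{SM}\oplus\ker\theta$. By (T3), $L^\Lambda P^-_\Lambda=c\,e^{\mathcal K/2}\mathsf W$ for a numerical constant $c>0$. Put $\mathcal G=-\mathrm{Im}\,\mathcal N>0$.

**Lemma 2.1.** *A point with $\mathsf W=Y=\mathcal D_\Lambda=0$ is a Minkowski vacuum preserving the chosen supersymmetry. At any point with $Y(\partial_\lambda)=0$, the gravitino mass matrix is diagonal, $X^\Lambda\mathcal D_\Lambda=0$, and*

$$
V=c^2e^{\mathcal K}\big(\|Y\|_E^2-3|\mathsf W|^2\big)+\tfrac12(\mathcal G^{-1})^{\Lambda\Sigma}\mathcal D_\Lambda\mathcal D_\Sigma . \tag{2.3}
$$

*Proof.* We use the Ward identity for the chosen supersymmetry,

$$
V=-12\bar S^{1A}S_{A1}+g_{i\bar j}\bar W^{\bar j}_{1A}W^{i1A}+2\bar N_1^\alpha N^1_\alpha .
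$$

The gravitino shifts are $S_{11}=\frac i2L^\Lambda P^-_\Lambda$ and $S_{12}=-\frac i2L^\Lambda P^3_\Lambda$. By (2.2), $S_{12}$ is a non-zero multiple of $Y(\partial_\lambda)$.

The conjugate of $W^{i11}$ is the covariant derivative of $L^\Lambda P^-_\Lambda$ along $\mathcal{SM}$. The identity $\nabla_uP^x=\pm2K^x_{uv}k^v$ shows that its derivative along $\ker\theta$ has squared norm $2\bar N_1^\alpha N^1_\alpha$. This is the gradient flow relation of [20]. Together these two shifts contribute $c^2e^{\mathcal K}\|Y\|_E^2$.

Finally, $L^\Lambda P^0_\Lambda=0$ gives $W^{i12}=\pm i g^{i\bar j}\bar f^\Lambda_{\bar j}\mathcal D_\Lambda$. Here the vector multiplet and hypermultiplet momentum maps add to that of $\mathcal K$, as in the N=1 D-term $P^0+P^3$ of [21].

All shifts thus vanish when $\mathsf W=Y=\mathcal D=0$. If only $S_{12}=0$, then $L^\Lambda\mathcal D_\Lambda=0$, and (2.3) follows from $g^{i\bar j}f_i^\Lambda\bar f_{\bar j}^\Sigma=\frac12(\mathcal G^{-1})^{\Lambda\Sigma}-\bar L^\Lambda L^\Sigma$. ∎

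## 3 The N=2 gauged supergravity model

### 3.1 Vector multiplets

Choose a unitary representation of $H$ on $\mathbb C^N$ whose Hermitian generators $t_a$ have linearly independent anticommutators $\{t_a,t_b\}$, $a\le b$. If $\rho$ is faithful, $\rho\oplus(\rho\otimes\rho)$ will do. Indeed, a symmetric relation $c^{ab}t_at_b=0$ on both summands implies $c^{ab}\rho_a\otimes\rho_b=0$, hence $c^{ab}=0$.

The equivariant map $Z\mapsto\frac12\mathrm{tr}(Z\{t_a,t_b\})$ from $\mathfrak{gl}(N,\mathbb C)$ to symmetric matrices is then onto. Since $H$ is compact, it has an equivariant right inverse. So there is an equivariant holomorphic function $f_0(\phi)$ with $f_0(0)=0$ and

$$
\tfrac12\mathrm{tr}\big(f_0(\phi)\{t_a,t_b\}\big)=\tau_{ab}(\phi)-\tau_{ab}(0). \tag{3.1}
$$

Put $f=\kappa f_0$, where $\kappa>0$ is a small constant independent of $g$.

The scalars are a singlet $z$, an $H$-adjoint $\Phi^a$ and a $U(N)$-adjoint $\Psi$. We write $\Psi=Z+\Phi^at_a$ and use $w^i=(z,\Phi^a,Z^m)$ as coordinates, where $m$ labels a Hermitian basis. With a positive invariant product on $\mathfrak h$, set

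$$
\begin{aligned}
\mathcal F={}&-iz+\tfrac{2i}3(z-\tfrac12)^3+2i(z-\tfrac12)\,\Phi\cdot\Phi\\
&+\tfrac12\tau^0_{ab}\Phi^a\Phi^b+\tfrac{i\kappa}2\mathrm{tr}\,\Psi^2+\tfrac1{6\kappa}\mathrm{tr}\,\Psi^3,
\end{aligned} \tag{3.2}
$$

where $\tau^0_{ab}=\tau_{ab}(0)-i\kappa\,\mathrm{tr}(t_at_b)$. This function is invariant under $H\times U(N)$. As in [1], we dualize the vector field associated with $z$, so that

$$
X^\Lambda=(1,\ \mathcal F_z,\ \Phi^a,\ Z^m),\qquad \mathcal F_z=-i+2i\Gamma,\qquad \Gamma=(z-\tfrac12)^2+\Phi\cdot\Phi . \tag{3.3}
$$

The Kähler potential is given by

$$
\begin{aligned}
e^{-K_V}&=i\big[\mathcal F-\bar{\mathcal F}-\tfrac12(w^i-\bar w^i)(\mathcal F_i+\bar{\mathcal F}_i)\big]\\
&=z+\bar z-\mathrm{Im}\,\tau^0_{ab}\Phi^a\bar\Phi^b-\kappa\,\mathrm{tr}\,\Psi\Psi^\dagger+\dots ,
\end{aligned}
$$

where the dots are cubic in $z-\frac12$, $\Phi$, $\Psi$ and their conjugates. For small $\kappa$ the metric is positive near $z=\frac12$, $\Phi=Z=0$.

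Define

$$
K^0(\phi,\bar\phi)=K(\phi,\bar\phi)-K_V\big|_{z=1/2,\ \Phi=0,\ Z=f(\phi)} . \tag{3.4}
$$

The subtracted term begins with $\kappa^3\,\mathrm{tr}f_0f_0^\dagger$. For small $\kappa$, $K^0$ is therefore a positive Hermitian form plus terms of third order.

**Lemma 3.1.** *At $z=\frac12$, $\Phi=0$, $Z=f(\phi)$ one has $\bar{\mathcal N}_{ab}=\tau_{ab}(\phi)$ and $X^\Lambda\mathcal G_{\Lambda b}=0$.*

*Proof.* Here $\mathcal F_{zz}=\mathcal F_{za}=0$, and $\partial_zK_V\neq0$ for small $\phi$. The tangent vector $\partial_b-(\partial_bK_V/\partial_zK_V)\partial_z$ annihilates $K_V$. The covariant derivative of the section along it has upper components proportional to $\delta^\Lambda_b$. Its lower $a$-components are $\mathcal F_{ab}$ times the same factor.

The definition $h_{\Lambda|i}=\bar{\mathcal N}_{\Lambda\Sigma}f^\Sigma_i$ then gives $\bar{\mathcal N}_{ab}=\mathcal F_{ab}$. By (3.1) and (3.2),

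$$
\mathcal F_{ab}=\tau_{ab}(0)+\tfrac1{2\kappa}\mathrm{tr}(Z\{t_a,t_b\})=\tau_{ab}(\phi).
$$

The second claim follows from the special geometry identity $L^\Lambda\,\mathrm{Im}\,\mathcal N_{\Lambda\Sigma}f_i^\Sigma=0$, contracted with the same tangent vector. ∎

### 3.2 Hypermultiplets

Put $\varepsilon=1/g$. On $R_1^*$ fix an invariant non-degenerate symmetric product. On $R_2$ fix an invariant symplectic form $\omega$ and an equivariant antilinear map $\mathsf j$ such that

$$
\mathsf j^2=-1,\qquad \omega(\mathsf j\psi,\mathsf j\chi)=\overline{\omega(\psi,\chi)},\qquad \omega(\mathsf j\psi,\psi)<0\quad(\psi\ne0).
$$

**The charts.** The chart $\mathcal Z_+$ has the following coordinates:

- $t,v,u\in\mathbb C$;
- $x=(\phi,s)\in R\oplus\mathfrak{gl}(N,\mathbb C)$;
- the dual variables $y=(p,r)$, with $p=(p_1,p_2)\in R_1^*\oplus R_2^*$;
- $\psi\in R_2$.

Its contact form is

$$
\theta=dt+u\,dv+y\cdot dx+\tfrac12\omega(\psi,d\psi). \tag{3.5}
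$$

A function $F$ independent of $t$ defines a vector field $X_F$ by $\theta(X_F)=F$ and $\iota_{X_F}d\theta=-dF$. It preserves both $\theta$ and $F$. In particular $X_1=\partial_t$.

Let $U=e^{i\varepsilon s}$. The transformations $\delta U=i\varepsilon AU$ and $\delta U=i\varepsilon UA$ have Hamiltonians $\mathrm{tr}(Ar^L)$ and $\mathrm{tr}(Ar^R)$, with $r^L=Ur^RU^{-1}$. Both $r^L$ and $r^R$ are analytic in $\varepsilon$ and equal $r$ at $\varepsilon=0$. The Hamiltonian that we prescribe is

$$
h=u^2+v^2+p_1\cdot p_1+p_2(\psi)-\mathrm{tr}\big(r^Rf(\phi)\big)+\frac\varepsilon c\,W(\phi). \tag{3.6}
$$

The chart $\mathcal Z_-$ has primed coordinates and the same expression for its contact form $\theta'$. Define $\varrho:\mathcal Z_+\to\mathcal Z_-$ by

$$
(t',v',u',x',y',\psi')=(\bar t,\bar v,\bar u,\bar x,\bar y,\mathsf j\psi),
$$

where the bar on matrices is the Hermitian conjugate. Put $h'=\overline{h\circ\varrho^{-1}}$.

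**The gluing.** Extend $K^0$ holomorphically to $K^0(\phi,\phi')$ and set

$$
\sigma(x,x')=e^{-K^0(\phi,\phi')/2}+\tfrac12\mathrm{tr}\,\Delta^2,\qquad \Delta=\frac1{i\varepsilon}\log\big(e^{-i\varepsilon s'}e^{i\varepsilon s}\big). \tag{3.7}
$$

At $\varepsilon=0$ we have $\Delta=s-s'$. For real $\varepsilon$ we have $\overline{\sigma(x,x')}=\sigma(\bar x',\bar x)$.

Let $\Sigma$ be the set of $(\lambda,x,x',\psi)$ with $\frac12<|\lambda|<2$ and $x,x',\psi$ small. Map it to the two charts by

$$
\begin{aligned}
i_+:&\quad t=-\tfrac12\lambda\sigma,\quad v=0,\quad y=\lambda\,\partial_x\sigma,\quad h=\lambda^2,\\
i_-:&\quad t'=\frac{\sigma}{2\lambda},\quad v'=0,\quad y'=-\frac{\partial_{x'}\sigma}{\lambda},\quad \psi'=\frac\psi\lambda,\quad h'=\lambda^{-2}.
\end{aligned} \tag{3.8}
$$

The last equation in each line is solved for $u\simeq\lambda$ and $u'\simeq-1/\lambda$ respectively. For small complex $a_1,a_2$, extend these maps by commuting flows:

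$$
G_+=\exp(a_1X_h+a_2X_1)\circ i_+,\qquad G_-=\exp(a_1X'_1+a_2X'_{h'})\circ i_- . \tag{3.9}
$$

We identify points of the two charts by $G_-\circ G_+^{-1}$.

At $\varepsilon=0$, the annulus $x=x'=\psi=a_1=a_2=0$ extends to a rational curve $\ell_0$. In $\mathcal Z_+$ it is $t=-\lambda/2$, $u=\lambda$, with all other coordinates zero. As usual [13, 14], we restrict the glued space to a Hausdorff neighbourhood of this curve.

**Lemma 3.2.** *For small real $\varepsilon$, this construction gives the twistor space of a positive definite quaternionic Kähler manifold $\mathcal{HM}_\varepsilon$ of negative curvature and dimension $4n_H$. It depends analytically on $\varepsilon$. It has commuting Killing vectors $k_1,k_2$ with*

$$
k_1+ik_2=X_h,\qquad k_1-ik_2=X_1 \qquad\text{on }\mathcal Z_+ .
$$

*These commute with Killing vectors $k_a$ of $\mathfrak h$, acting linearly, and with Killing vectors $k_m$ having Hamiltonians $r^L_m$.*

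*Proof.*

*Contact structure.* From (3.8),

$$
i_+^*\theta=-\tfrac12\sigma\,d\lambda+\tfrac12\lambda(\partial_x\sigma\cdot dx-\partial_{x'}\sigma\cdot dx')+\tfrac12\omega(\psi,d\psi)=\lambda^2\,i_-^*\theta' .
$$

The flows preserve the contact forms and the Hamiltonians. Hence

$$
G_+^*\theta=i_+^*\theta+\lambda^2da_1+da_2=\lambda^2\,G_-^*\theta' ,
$$

so the contact structures agree on the overlap.

*Real structure.* The map

$$
\varrho_\Sigma(\lambda,x,x',\psi)=(-1/\bar\lambda,\ \bar x',\ \bar x,\ -\mathsf j\psi/\bar\lambda)
$$

is an involution because $\mathsf j^2=-1$. Substitution in (3.8) gives $\varrho\circ i_+=i_-\circ\varrho_\Sigma$. Therefore

$$
\varrho\,G_+(\,\cdot\,,a_1,a_2)=G_-(\varrho_\Sigma\,\cdot\,,\bar a_2,\bar a_1).
$$

So $\varrho$ and its inverse define an antiholomorphic involution of the glued space. It is antipodal on $\ell_0$, hence free nearby, and $\varrho^*\theta'=\bar\theta$.

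*Normal bundle and signature.* Set $\varepsilon=0$. Then

$$
\sigma=1+\tfrac12\mathrm{tr}\,s^2+\tfrac12\mathrm{tr}\,s'^2-\langle x,x'\rangle+\text{cubic terms},
$$

where $\langle x,x'\rangle=\frac12K^0_{\alpha\bar\beta}(0)\phi^\alpha\phi'^\beta+\mathrm{tr}\,ss'$ is a positive Hermitian form. The function $h-u^2$ vanishes to second order on $\ell_0$. Along the annulus, the differentials of $G_\pm$ are therefore unchanged if we replace $h$ by $u^2$ and drop the cubic terms of $\sigma$.

In this truncated model the flows are explicit:

$$
v=2\lambda a_1,\quad t=-\tfrac12\lambda\sigma-\lambda^2a_1+a_2,\qquad v'=-\frac{2a_2}\lambda,\quad t'=\frac\sigma{2\lambda}+a_1-\frac{a_2}{\lambda^2}.
$$

Since $\langle\ ,\ \rangle$ is non-degenerate, $G_\pm$ are invertible near the annulus. The same then holds in the full model, as (3.9) requires.

Put $\tilde v=v+\frac12+\frac12\mathrm{tr}\,s^2$ and $\tilde y=(p,r-us)$, and likewise in $\mathcal Z_-$. This preserves the form (3.5). With $S=\tilde v+\tilde v'-\langle x,x'\rangle$, the truncated gluing becomes

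$$
(t,u,\tilde y)=\lambda\big(-\tfrac12S,\ 1,\ \partial_xS\big),\qquad (t',u',\tilde y')=-\lambda^{-1}\big(-\tfrac12S,\ 1,\ \partial_{x'}S\big).
$$

Introduce homogeneous coordinates

$$
q=q^0(1,\tilde v,x),\qquad \pi=(\pi_0,\ q^0u,\ q^0\tilde y),\qquad \hat\psi=q^0\psi ,
$$

with $\pi_0$ fixed by $\pi\cdot q=-2(q^0)^2t$. Then

$$
(q^0)^2\theta=\tfrac12(\pi\cdot dq-q\cdot d\pi)+\tfrac12\omega(\hat\psi,d\hat\psi).
$$

Define the Hermitian matrix $\mathsf M$ by $q^T\mathsf Mq'=q^0q'^0S$. It has exactly one positive eigenvalue. With $q'^0=\lambda q^0$, the gluing is linear:

$$
\pi=\mathsf Mq',\qquad \pi'=-\mathsf M^Tq,\qquad \hat\psi'=\hat\psi .
$$

The truncated model is thus an open subset of $\mathbb{CP}^{2n_H+1}$. Its real structure is induced by the quaternionic structure

$$
(q,\pi,\hat\psi)\mapsto\big(-(\mathsf M^T)^{-1}\bar\pi,\ \mathsf M\bar q,\ \mathsf j\hat\psi\big),
$$

whose associated Hermitian form is

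$$
q^T\mathsf M\bar q+\pi^T(\mathsf M^T)^{-1}\bar\pi+\omega(\mathsf j\hat\psi,\hat\psi).
$$

This form has signature $(2,2n_H)$ and is positive on $\ell_0$. We recognize the twistor space of $Sp(n_H,1)/Sp(n_H)\times Sp(1)$.

The full model has the same first-order data along $\ell_0$. So $\ell_0$ is a real line, and by (T1) the metric there equals that of quaternionic hyperbolic space. Positivity persists at nearby lines and for small $\varepsilon$.

*Isometries.* By (3.9), the gluing identifies $X_h$ with $X'_1$ and $X_1$ with $X'_{h'}$. These two global vector fields commute and are exchanged by $\varrho$. This gives $k_1$ and $k_2$.

Let $H$ act linearly on $\phi,p,\psi$ and by conjugation on $s,r$. Let $U(N)$ act by $U\mapsto\gamma U$. These actions preserve $\theta$ and $h$. Combined with the conjugate actions on $\mathcal Z_-$, they also preserve $\sigma$. They therefore commute with (3.8), (3.9) and $\varrho$. ∎

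### 3.3 The gauging

The vector fields $A^0$ and $A^z$ gauge $gk_1$ and $-gk_2$. The remaining ones gauge $H\times U(N)$, which acts in the adjoint on $(\Phi,\Psi)$. On the hypermultiplets, $U(N)$ is generated by $gk_m$, and $k_a$ generates the diagonal copy of $H$. The structure constants do not depend on $g$.

We write the $U(N)$ gauge field as $B+A^at_a$, matching $\Psi=Z+\Phi^at_a$. This completes the definition of $\mathcal T_g$. By (3.3),

$$
\mathsf W=g\big[(1-\Gamma)h+\Gamma+\mathrm{tr}(Zr^L)\big]+\Phi^a\mu_a .
$$

Put $\Xi=U^{-1}ZU-f(\phi)$. As coordinates on $\mathcal B$ we use $t$, $s$, $\phi$ and

$$
\eta=(z-\tfrac12,\ \Phi,\ \Xi,\ u,\ v,\ p,\ r^R,\ \psi).
$$

Then, exactly,

$$
\mathsf W=g\,W_0+\frac{1-\Gamma}c\,W(\phi)+\Phi^a\mu_a, \tag{3.10}
$$

$$
W_0=\Gamma+(1-\Gamma)\big(u^2+v^2+p_1\cdot p_1+p_2(\psi)\big)+\mathrm{tr}(r^R\Xi)+\Gamma\,\mathrm{tr}(r^Rf).
$$

Two properties of (3.10) will be used. First, $W_0=Q(\eta)+O(\eta^3)$, where

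$$
Q=(z-\tfrac12)^2+\Phi\cdot\Phi+u^2+v^2+p_1\cdot p_1+p_2(\psi)+\mathrm{tr}(r^R\Xi)
$$

is a non-degenerate quadratic form. Second, $\Phi^a\mu_a=O(\eta^2)$, because $\mu_a$ vanishes at $p=r=\psi=0$.

## 4 Partial supersymmetry breaking

### 4.1 Vacuum conditions

Suppose $W(0)=dW(0)=0$. Then the curve $\ell_0$ satisfies (3.8) for every $\varepsilon$. Along it,

$$
h=\lambda^2,\qquad r^L=\mu_a=0,\qquad \theta(\partial_\lambda)=-\tfrac12 .
$$

By (2.2), every $P^3_\Lambda$ vanishes at $\lambda=0$. The vector multiplet momentum maps vanish at $\Phi=\Psi=0$. By (3.10), $\mathsf W=d\mathsf W=0$ at the origin of $\mathcal B$.

Lemma 2.1 now gives a Minkowski vacuum with one unbroken supersymmetry, and this point is fixed by $H$. Since $\mathsf W=g\lambda^2$ along $\ell_0$, the second gravitino has mass $m=cg$. This proves part (a3).

### 4.2 The scalar potential

From now on $W$ is arbitrary. Let $M\subset\mathcal B$ be the complex submanifold $t=s=\eta=0$. Its tangent vectors are $e_\alpha=\partial/\partial\phi^\alpha$, taken at fixed $t,s,\eta$.

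**Lemma 4.1.** *At $\varepsilon=0$, the following hold on $M$.*

1. *$\mathcal K=K$ and $\partial_t\mathcal K=\partial_s\mathcal K=0$.*
2. *The $e_\alpha$ lie in $E$ and are orthogonal to $\partial_t$ and $\partial_s$.*
3. *The vectors $k_1,k_2,k_m$ lie in the span of $\partial_t,\partial_s$, and project to independent vectors of $\mathcal{HM}_0$.*

*Proof.* In (3.8) take $x=(\phi,0)$, $x'=(\bar\phi,0)$ and $\psi=0$. The resulting curve is

$$
t=-\tfrac12\lambda\sigma,\qquad p=\lambda\,\partial_\phi\sigma,\qquad u=\lambda\big(1-\partial_{\phi_1}\sigma\cdot\partial_{\phi_1}\sigma\big)^{1/2},\qquad v=r=0 ,
$$

where $\phi_1$ is the $R_1$-component of $\phi$. It extends over $\lambda=0$ and, by reality, over $\lambda=\infty$. It is thus the real line through the point of $M$ labelled by $\phi$.

On this line $\theta(\partial_\lambda)=-\sigma/2$. Hence (2.1) and (3.7) give $K_H=K^0$, and (3.4) gives $\mathcal K=K$.

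The Hamiltonians $h$, $1$ and $r_m$ restrict to $\lambda^2$, $1$ and $0$. So $P^3$ vanishes at $\lambda=0$ for $k_1,k_2,k_m$. By (T3) this means $\partial_tK_H=\partial_sK_H=0$, which proves 1.

Differentiating these identities along $M$ with respect to $\bar\phi$ gives the orthogonality in 2. Also $\theta(e_\alpha)=p_\alpha=0$, so $e_\alpha\in E$.

On $M$ we have $k_m=\partial_{s^m}$, $X_1=\partial_t$ and $X_h=-f^m\partial_{s^m}$. So $k_1,k_2,k_m$ lie in the stated span and are independent over $\mathbb R$. The span does not contain $\partial_\lambda$, which has a non-zero $u$-component. This proves 3. ∎

We parametrize the physical scalars by the surface $Y(\partial_\lambda)=0$ in $\mathcal B$. This is legitimate for large $g$. Indeed $W_0=\lambda^2$ on the lines just found, so the surface is transverse to the lines near $M$.

We use the gauge transformations generated by $k_1,k_2,k_m$ to set $t=0$ and $\mathrm{Re}\,s^m=0$. Then we rescale

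$$
\eta=\varepsilon\hat\eta,\qquad s=\varepsilon\hat s . \tag{4.1}
$$

**Lemma 4.2.** *In these variables $V$ is analytic in $\varepsilon$ at $\varepsilon=0$. Its limit is $V_1(\phi)$ plus a positive definite quadratic form in the displacement of $(\hat\eta,\hat s)$ from a $\phi$-dependent point.*

*Proof.* We evaluate the two terms of (2.3) in turn.

*F-terms.* By (3.10) and Lemma 4.1, $\mathsf W$ and $Y$ are analytic in $\varepsilon$, with limits

$$
\begin{gathered}
\mathsf W=W/c,\qquad Y(e_\alpha)=D_\alpha W/c,\qquad Y(\partial_t)=Y(\partial_s)=0,\\
Y(\partial_\eta)=\frac{\partial Q}{\partial\eta}(\hat\eta)+\frac Wc\,\partial_\eta\mathcal K .
\end{gathered} \tag{4.2}
$$

Since $Q$ is non-degenerate, varying $\hat\eta$ gives, exactly once, every covector $Y$ with the components in the first line. The constraint adds the condition $Y(\partial_\lambda)=0$.

Because $e_\alpha\in E$,

$$
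\|Y\|_E^2\ \ge\ K^{\alpha\bar\beta}\,Y(e_\alpha)\overline{Y(e_\beta)} .
$$

Equality holds precisely when $Y$ is the metric dual of a combination of the $e_\alpha$. By Lemma 4.1 and (T2), this covector annihilates $\partial_t$, $\partial_s$ and $\partial_\lambda$, so it is admissible. The minimum of the first term of (2.3) is therefore the first term of (1.2).

*D-terms.* The group $H$ acts linearly on $M$, where $\mathcal K=K$. So $\mathcal D_a$ tends to $iK_\alpha(T_a\phi)^\alpha$.

The hypermultiplet parts of $\mathcal D_0$, $\mathcal D_z$ and $\mathcal D_m$ are $g$ times analytic functions that vanish at $\varepsilon=\eta=s=0$. These D-terms are therefore analytic in $\varepsilon$, and their limits are affine in $(\hat\eta,\hat s)$.

The coefficient of $\hat s$ in $\mathcal D_m$ is a non-zero multiple of $\partial_{s^m}\partial_{\bar s^n}K_H$. This matrix is positive, since $\partial_s\in\ker\theta$ on $M$. As (4.2) does not involve $\hat s$, we may use $Y$ and the real numbers $\mathcal D_m$ as independent affine coordinates.

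The identity $X^\Lambda\mathcal D_\Lambda=0$ becomes

$$
\mathcal D_0-i\mathcal D_z+f^m\mathcal D_m=0,
$$

which determines the real numbers $\mathcal D_0$ and $\mathcal D_z$.

Ignore this identity for a moment. At fixed $\mathcal D_a$, the form $\frac12(\mathcal G^{-1})^{\Lambda\Sigma}\mathcal D_\Lambda\mathcal D_\Sigma$ is minimized by $\mathcal D_\Lambda=\mathcal G_{\Lambda b}d^b$, where $\mathcal G_{ab}d^b=\mathcal D_a$. By Lemma 3.1 this minimizer satisfies $X^\Lambda\mathcal D_\Lambda=0$, so it is admissible. The same lemma gives $\mathcal G_{ab}=\mathrm{Im}\,\tau_{ab}(\phi)$. The minimum is therefore the second term of (1.2).

Both minimizations are of positive definite quadratic functions on affine spaces, which proves the lemma. ∎

## 5 The mass spectrum

### 5.1 Boson masses

By Lemma 4.2 and (4.1), the Hessian of $V$ in the directions $(\eta,s)$ is positive and of order $g^2$. The kinetic terms stay finite, so these scalars have masses of order $g$.

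The fields $A^0$, $A^z$ and $B^m$ have mass matrix $g^2h_{uv}k^uk^v$ at leading order. It is non-degenerate by Lemma 4.1. The only light bosons are the graviton, the fields $A^a$ and the scalars $\phi$.

### 5.2 Fermion masses

The fermion mass matrices are linear in the gauging. Divided by $g$, they tend to those of an auxiliary N=2 supergravity. This theory has hypermultiplet manifold $\mathcal{HM}_0$, an Abelian gauging of $k_1,k_2,k_m$, and $\mathsf W=W_0$.

By Lemmas 2.1 and 4.1, every point of $M$ is an N=1 Minkowski vacuum of the auxiliary theory. The computation of section 4.2, with $W$ and $\mathcal D_a$ set to zero, shows that its massless bosons are the graviton, $A^a$ and $\phi$. By supersymmetry its massless fermions are exactly their partners. All other fermions of $\mathcal T_g$ thus have masses of order $g$, which proves part (a1).

| N=1 multiplets | fields | mass |
|---|---|---|
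| gravity | $e^i_\mu,\ \psi^1_\mu$ | as in $\mathcal T$ |
| $H$ vector | $A^a_\mu$ and partners | as in $\mathcal T$ |
| chiral, in $R$ | $\phi$ and partners | as in $\mathcal T$ |
| one spin-3/2 and $N^2$ massive vector | $\psi^2_\mu,\ A^0_\mu,\ A^z_\mu,\ B^m_\mu,\ \mathrm{Im}\,s^m$ and partners | order $g$ |
| chiral | $\eta$, subject to one complex constraint, and partners | order $g$ |

*Table 1: the spectrum of $\mathcal T_g$.*

### 5.3 Chirality

We now prove part (b). At the given vacuum, $H$ acts trivially on the light gravitino, because $K$ and $W$ are invariant and $\mathcal D_a(0)=0$. It preserves the non-zero Majorana mass of the other gravitino. Being connected, it acts trivially on that one too. So $H$ commutes with both supersymmetries.

The left-handed gaugini then form two copies of the complexified real representation carried by the matter vector fields. The left-handed hyperini carry a representation preserving a symplectic form. Their sum is self-conjugate.

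To obtain $R$ we remove three pieces:

- the Goldstino, which is a singlet;
- the light gaugini, which are in the adjoint;
- the heavy fermions, which have an invariant non-degenerate mass matrix.

Each piece is self-conjugate, hence so is $R$. ∎

## 6 N=1 Lagrangian

Rescale $A^0$, $A^z$ and $B^m$ by $\varepsilon$, as in (4.1). The bosonic Lagrangian is then analytic at $\varepsilon=0$. In the limit the heavy bosons lose their kinetic terms and enter algebraically, through non-degenerate quadratic forms. We eliminate them and collect the light terms.

**The scalar potential.** By Lemma 4.2 and the implicit function theorem, the effective potential is $V_1+O(1/g)$. The estimate also holds for its derivatives, on a neighbourhood of $\phi=0$ that does not depend on $g$.

**The scalar kinetic terms.** The scalars lie on $M$ up to $O(1/g)$, with velocity $\nabla_\mu\phi^\alpha e_\alpha$. Eliminating the heavy vectors projects this velocity orthogonally to $k_1,k_2,k_m$. By Lemma 4.1 it is already orthogonal to them and lies in $E$. By (T2), the metric is $K_{\alpha\bar\beta}$.

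**The gauge kinetic terms.** Only the field strengths $F^a$ survive. Their coupling matrix is $\mathcal N_{ab}=\bar\tau_{ab}(\phi)$, by Lemma 3.1.

**The gravitino mass.** By Lemma 2.1 the gravitino mass matrix is diagonal. Its light entry is $c\,e^{\mathcal K/2}\mathsf W=e^{K/2}W+O(1/g)$.

We have recovered (1.1), (1.2) and the gravitino mass term of $\mathcal T$. This proves part (a2) and completes the proof of the theorem. ∎

The other fermionic terms need no separate calculation. Fix the second local supersymmetry by setting the Goldstino to zero. The heavy fermions then contribute only $O(1/g)$, and eliminating fields by their equations of motion preserves the first local supersymmetry. The limit is a two-derivative N=1 supergravity, which is determined by the data just computed [12]. As in [8], we rely on this uniqueness and do not list those terms.

## 7 Conclusion and discussion

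An N=1 model with a supersymmetric Minkowski vacuum at the origin is a low energy limit of partially broken N=2 supergravity if and only if its matter is non-chiral. The model of [1, 4] produced one such limit. The present construction produces all of them, including those with pseudoreal matter of odd multiplicity and with gauge couplings that depend on charged fields.

When $\tau$ is constant and $R\neq0$, the $U(N)$ sector can be omitted. The vector multiplet sector then has the same form as in [1], with gauge algebra $\mathbb R^2\oplus\mathfrak h$.

In [8] the light superpotential comes from additional gauged isometries, which restricts its form. Here it comes from a deformation of order $1/g$ of the quaternionic metric, amplified by the coupling $g$. This is why the Yukawa couplings are free.

Since $W$ is arbitrary, the remaining supersymmetry may itself be broken. If $\phi=0$ is a non-degenerate minimum of $V_1$, section 6 gives a nearby minimum of $\mathcal T_g$. This realizes the sequence N=2 → N=1 → N=0 with an arbitrarily large hierarchy.

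Only ratios of masses matter in the limit. Multiplying all N=2 gauge couplings by a common factor gives a classically equivalent theory, so the heavy scale can be kept below the Planck mass.

The result is classical and local in field space. We do not claim that the quaternionic manifolds are complete or that they occur in string theory. Models with Fayet–Iliopoulos terms, or with no point fixed by the gauge group, are outside the theorem. Further restrictions on the models we treat could only come from global or quantum conditions.
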